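\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{Int}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}

\title{A short construction of the $G$-equivariant Alterfold TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
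Feng and Liu proved that a strongly semisimple, completely finite and Morita
invariant $G$-equivariant $S^n$-algebra determines an $(n+1)$-dimensional
$G$-equivariant TQFT with space and time boundaries, which is unitary for
reflection-positive input. We give a shorter proof under the same hypotheses.
We replace the bulk stratification by the bundle it presents, turn each surgery
relation into a linear map of skein spaces, and compare decompositions by cutting
convex cells with hyperplanes. The proof uses no transversality theory for
triangulations, no shellability theorem, and none of the move theorems of
Alexander, Pachner and Cerf.
\end{abstract}
\tableofcontents

\section{Introduction}

A state sum produces a topological quantum field theory \cite{At} by cutting a
manifold into balls, labeling the cuts, and adding up products of local weights.
The model is the construction of Turaev and Viro \cite{TV}. In the equivariant
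version, treated in dimension three by Turaev and Virelizier \cite{TVi}, the
manifold carries a fixed principal bundle for a discrete group $G$. In either
case, most of the work is to show that the answer does not depend on the cuts.

Liu \cite{Liu} built Alterfold theories in all dimensions from a functional on
labeled $n$-spheres, and Feng and Liu \cite{FL} made the construction equivariant.
Their input is a $G$-equivariant $S^n$-algebra $\cV=(V,Z)$ subject to three
conditions, (SS), (CF) and (MI). Their partition function is defined on
\emph{bulk vectors}: stratified PL $(n+1)$-manifolds with $G$-labeled walls and a
$\cV$-labeled boundary. An \emph{$S^{k-1}$-relation} drills a $k$-disk out of a
bulk vector and sums over labels on the new boundary. The \emph{state sum} of a
triangulation applies these relations along its interior simplices. We recall the
definitions in Sections \ref{s:alg} and \ref{s:tqft}, and we give a new proof of
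the main theorem of \cite{FL}.

\begin{maintheorem}
Let $G$ be a discrete group, let $n\ge1$, and let $\cV$ be a $G$-equivariant
$S^n$-algebra satisfying \textup{(SS)}, \textup{(CF)} and \textup{(MI)}.
\begin{enumerate}
\item There is a unique function $Z$ on bulk vectors with $Z(\emptyset)=1$ that
satisfies the global $S^{k-1}$-relations. It is invariant under gauge
transformations relative to the boundary. It equals the state sum of every
triangulation, in particular of every full transverse triangulation.
\item The universal construction turns $Z$ into a symmetric monoidal functor from
the $G$-equivariant spacetime cobordism category to finite-dimensional complex
vector spaces.
\item If $\cV$ is reflection positive, this functor is unitary.
\end{enumerate}
\end{maintheorem}

This is the content of Theorems \ref{t:Z}, \ref{t:tqft} and \ref{t:unitary}.

The proof in \cite{FL} keeps a triangulation transverse to the bulk stratification
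throughout. It needs relative PL transversality, block bundles, shellable
subdivisions and common stellar subdivisions. It then proves invariance under
subdivision, isotopy, surgery and gauge transformation one after another. The other
general method is that of Walker \cite{Wa}, recalled in the unitary setting by
Wesley \cite{We}. It assumes that the skein categories of all
$S^j\times D^{n-j-1}$ are finite semisimple for every boundary condition. It also
quotes the theorem that any two handle decompositions are related by slides and
cancellations. For smooth cobordisms, Juh\'asz \cite{Ju} and Ha\"ioun \cite{Ha}
derive precise forms of that theorem from Cerf theory, and \cite{CGHP} applies
Juh\'asz's presentation to $G$-graded skein modules when $n=2$.

Our proof has three steps.

First, we keep only the $G$-bundle presented by the bulk stratification. Gauge
invariance is then automatic, and nothing in the bulk has to be transverse to a
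triangulation. The condition (MI) is used once, in Lemma \ref{l:equiv}.

Second, we show that each relation defines a linear map of skein spaces, by
characterizing it through a pairing. Nondegeneracy of the pairing follows in a few
lines from the hypotheses on balls. The cancellation of two adjacent surgeries is
then a restatement of the definition.

Third, we show that the composite of these maps does not depend on the sequence of
surgeries. We prove this for every product $Y\times D$ of a manifold and a ball, by
induction on $\dim Y$. The induction hypothesis lets us cut along any hypersurface
of $Y$, and so remove any ball from $Y$ in one step. Two balls that meet in a disk
can be removed together or in turn. This gives invariance under bisection of a
convex cell, and any two triangulations are related by bisections.

Several ideas are borrowed. The weights, the relations and the symmetric splitting
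that proves positivity come from \cite{Liu,FL}. The use of Williamson's product
theorem in Lemma \ref{l:slice} follows the appendix of \cite{FL}. Defining handle
maps by inductively constructed pairings, gluing them along collars, and reading
the global dimension as a norm are ideas of Walker \cite{Wa}. Refinement by
bisection is classical \cite[\S1.7]{St}. Bisections were proposed as moves for
state sums by Oeckl and by Kirillov; see \cite{Ki}, where their sufficiency is
deduced from Alexander's theorem. Our contribution is the nondegeneracy argument in
Section \ref{s:surgery}, the induction in Section \ref{s:indep}, and the way these
ingredients are combined. From \cite{FL} we take definitions but no results.

Section \ref{s:pl} fixes the PL conventions and states four elementary lemmas,
which are proved in the appendix. Section \ref{s:alg} describes the algebraic
input. Sections \ref{s:surgery} and \ref{s:indep} carry out the second and third
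steps. Section \ref{s:tqft} deduces the Main Theorem.

\section{PL manifolds and patterns}\label{s:pl}

Spaces and maps are PL, manifolds are compact, and $I=[0,1]$. Isotopies are ambient
and start at the identity. We use the following textbook facts \cite{RS,HZ}. Two
triangulations have a common subdivision. Collars and regular neighborhoods exist
and are unique up to isotopy. A regular neighborhood of a collapsible polyhedron in
a manifold is a ball. Top-dimensional balls in the interior of a connected manifold
are isotopic, and the complement of such a ball in a sphere is a ball.
Orientation-preserving homeomorphisms of balls and spheres are isotopic to the
identity. A homeomorphism between the boundaries of two balls extends over the
balls, uniquely up to isotopy rel boundary (the Alexander trick).

\subsection{Tubes and dual cells}

\begin{defi}
A codimension-zero submanifold $H\subset X$ is a \emph{piece} if $H\cap\partial X$
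is a codimension-zero submanifold of $\partial X$, possibly empty. The closure
$X-H$ of its complement is then a manifold. The \emph{frontier} of $H$ is
$H\cap(X-H)$; it is collared on both sides.

A \emph{tube} is a piece $Y\times D$, with $D$ a ball, that meets $\partial X$ in
$\partial Y\times D$. Its product structure is remembered up to homeomorphisms of
the two factors. We call $Y$ the \emph{core}. A \emph{handle} is a tube whose core
is a ball. A \emph{dissection} of $X$ is a sequence of handles that exhausts $X$,
each being a handle in what is left by the earlier ones.
\end{defi}

For a finite simplicial complex $L$ with vertex set $W$, put
\[
C(L)=\{t\in[0,1]^W:\ \text{the support of $t$ is empty or a simplex of $L$}\}.
\]
Sending the barycenter of each simplex to its indicator vector identifies $|L|$
with the subset $\{\max t=1\}$, and $C(L)$ is the cone on this subset. For a join
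we have $C(L_1*L_2)=C(L_1)\times C(L_2)$.

Suppose $L$ triangulates a manifold $X$. The \emph{dual cell} of a vertex $v$ is
the ball $H_v=\{t_v=1\}\cong C(\lk v)$. For $U\subset W$ put
$H_U=\bigcup_{v\in U}H_v$. Locally, the dual cells look like the facets of an
orthant multiplied by a manifold. Hence $H_U$ is a piece of $H_{U'}$ whenever
$U\subset U'$, and an intersection of sets $H_{U_i}$ with disjoint $U_i$ is a
manifold. For $v\notin U$, the set $H_v\cap H_U$ is the union of the dual cells in
$\lk v$ of the vertices in $U$. That is,
\begin{equation}\label{e:dual}
H_v\cap H_U\ \text{ is a regular neighborhood in $\lk v$ of its subcomplex spanned by $U$.}
\end{equation}

Let $L$ be the barycentric subdivision of a triangulation $K$ of $X$. The link of
the barycenter of an interior $k$-simplex is a join of two spheres, so its dual
cell is the product of a $k$-ball and another ball. Taken with faces first, these
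products dissect the complement of a collar of $\partial X$, which is a copy of
$X$. We call this \emph{the dissection of $K$}. In particular, dissections exist.

\begin{lem}[Retriangulation]\label{l:retri}
Let $L$ triangulate $X$, and let the star of a vertex $u$ be $T*\Lambda$, where
$T=u*\partial T$ is a ball. Let $T_1$ be another triangulation of $|T|$ whose
boundary is $\partial T$ and is a full subcomplex. Let $U$ be its set of interior
vertices, and form $L_1$ by replacing $T*\Lambda$ with $T_1*\Lambda$. Then an
isotopy of $X$ carries $H_u(L)$ onto $H_U(L_1)$, and $H_v(L)$ onto $H_v(L_1)$ for
all $v\ne u$.
\end{lem}

\subsection{Patterns}

From now on manifolds carry principal $G$-bundles. Homeomorphisms come with lifts
to the bundles, and isotopies are lifted by parallel transport.

A \emph{stratification} is a filtration by subpolyhedra in which each point of a
$j$-dimensional stratum has a neighborhood $\R^j\times\mathrm{cone}(L)$, where $L$
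is a stratified sphere. At boundary points $\R^j$ is replaced by a half-space.
Strata are cooriented. Those of codimension $0$ and $1$ are called \emph{chambers}
and \emph{walls}. The boundary has a stratified collar, since the proof of the
collar theorem \cite[2.25]{RS} moves points only along local collar lines.

\begin{defi}
A \emph{pattern} is a stratification together with a section of the bundle over the
union of the chambers.
\end{defi}

A manifold with a bundle and a pattern is the same thing as a $G$-labeled manifold
in the sense of \cite{FL}. Indeed, the sections on the two sides of a wall differ
by an element of $G$, and these labels multiply to $1$ around each stratum of
codimension two. Conversely, such labels glue the trivial bundles over the chambers
across the walls. The result extends uniquely over the other strata, in order of
increasing codimension, because it is trivial on each link $L$. For a circle this
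is the condition on the labels, and higher spheres are simply connected.

\begin{lem}[Generic slices]\label{l:slice}
Let $x$ be a pattern on $X$ and let $Y\times D$ be a tube in $X$. For all
$p\in\Int D$ outside a polyhedron of smaller dimension, the slice $x_p$ on
$Y\times p$ is a pattern. Over a small ball $Q$ around $p$, a homeomorphism of
$Y\times Q$ commuting with the projection to $Q$ carries $x_p\times Q$ to $x$.
Moreover, an isotopy supported in $Y\times Q$ makes $x$ a product over a smaller
ball. If $x$ is already a product on $\partial Y\times Q$, this isotopy preserves
the boundary pattern at all times.
\end{lem}

\begin{lem}[Extension]\label{l:extend}
For a given bundle on $X$, every pattern on $\partial X$ extends to $X$.
\end{lem}

\begin{lem}[Fragmentation \cite{HZ}]\label{l:frag}
Fix an open cover of $X$. The end map of an isotopy rel $\partial X$, with its
lift, is a product of homeomorphisms rel $\partial X$, each supported together with
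its lift in a ball inside a member of the cover.
\end{lem}

\section{$G$-equivariant sphere algebras and their morphisms}\label{s:alg}

\subsection{Skein spaces}

We recall the input of \cite[\S3]{FL} in the language of patterns. A
\emph{$G$-equivariant $S^n$-algebra} $\cV=(V,Z)$ assigns a vector space $V(X;c)$ to
each oriented $n$-ball $X$ with boundary pattern $c$. This space depends only on
the wall labels, or for $n=1$ on the transport between the two endpoints. A
\emph{diagram} on an oriented $n$-manifold is a pattern in which each
zero-dimensional stratum is labeled by a vector in the space of its cone
neighborhood. The tangle operations give each diagram on $X$ a \emph{value} in
$V(X;c)$. The value is multilinear in the labels, is compatible with substitution
in subballs and with orientation-preserving homeomorphisms, and is unchanged by
homeomorphisms rel $\partial X$. The cone labeled by $v$ has value $v$.

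\begin{defi}
The \emph{skein space} $\Sk(M;c)$ is the span of the diagrams on $M$ with boundary
pattern $c$, modulo isotopy rel $\partial M$ and \emph{local relations}. A local
relation is a combination of diagrams that agree outside a ball and restrict on it
to a combination of diagrams with value zero.
\end{defi}

Thus $\Sk(X;c)=V(X;c)$ for a ball. For closed $M$ the isotopy relation follows from
the local ones, by Lemmas \ref{l:frag} and \ref{l:slice}, so $\Sk(M)$ is the
condensation space of \cite{FL} with the bundle fixed.

The remaining datum is a functional $Z:\Sk(S^n)\to\C$, defined for the trivial
bundle and invariant under its automorphisms. The pairing $Z(u\cup v)$ between the
two hemispheres is required to be nondegenerate for every pattern on the equator.
By isotopy invariance, $Z$ is defined on every oriented $n$-sphere with
trivializable bundle.

Gluing diagrams gives bilinear maps of skein spaces, written $\cup$. Inserting a
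product collar does not change a diagram up to homeomorphism, and we suppress such
collars. An isotopy that moves $\partial M$ but preserves $c$ at all times acts
trivially on $\Sk(M;c)$, since its boundary motion can be damped out in a
stratified collar. A diagram is \emph{split} along a hypersurface if it is a
product on some bicollar. By Lemma \ref{l:slice}, a diagram is split along all but
finitely many levels of any given bicollar.

\subsection{Morphisms and annular equivalence}

Fix $k<n$, an oriented $k$-ball $Y$ with the trivial bundle, and a pattern $S$ on
$\partial Y$. Let $a$ be a pattern on $Y$ with boundary $S$, and let $Q$ be an
oriented $(n-k)$-ball. Juxtaposition in $Q$ makes
\[
A(a)=V\bigl(Y\times Q;\partial(a\times Q)\bigr)
\]
an algebra with unit $a\times Q$. For an $(n-k+1)$-ball $D$ and $v\in A(a)$, let
$[v]\in\Sk(Y\times\partial D;S\times\partial D)$ be the product $a\times\partial D$
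with $v$ inserted over a ball of $\partial D$. Put
\[
\Tr(v)=Z\bigl((S\times D)\cup[v]\bigr).
\]
Then $[uv]=[vu]$. The form $\Tr(uv)$ is the pairing defined by $Z$, so it is
nondegenerate.

\begin{defi}
An \emph{irreducible $k$-morphism} of type $a$ is a minimal idempotent of $A(a)$.
An \emph{annular element} from $a$ to $a'$ is a skein element $t$ on
$Y\times\partial Q\times I$, with boundary pattern $a\times\partial Q$ and
$a'\times\partial Q$ at the ends and $S\times\partial Q\times I$ on the side.
Surrounding by $t$ gives a map $t:A(a)\to A(a')$. Two irreducible $k$-morphisms are
\emph{equivalent} if each is the image of the other under an annular element. We
write $\Irr(S)$ for a set of representatives.
\end{defi}

For $k\ge1$ these are exactly the notions of \cite[\S4]{FL}. Indeed, the wall
labels determine all the sections from their values on the side, which $S$
prescribes. When $k=1$, fixing $S$ amounts to fixing the transport along $Y$. For
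$k=0$ there is a difference. A type is then a point $s\in G$, and all the algebras
$A(s)$ are the same; we write $\alpha_s$ for $\alpha$ regarded in $A(s)$. Feng and
Liu ignore $s$ and allow annuli with any radial transport. Lemma \ref{l:equiv}
removes this difference.

Let $k\le n-2$, and let $\alpha,\alpha'$ be irreducible of types $a,a'$. Let $b$ be
a pattern on $Y\times I$ with boundary $a\cup(S\times I)\cup a'$, which we
abbreviate to $a\cup a'$. Placing $\alpha$ and $\alpha'$ in collars of the two ends
of $b$ gives an idempotent $P\in A(b)$. It is central, because it slides past
anything supported outside the collars. So an irreducible $\beta\in A(b)$ has
$P\beta=\beta$ or $P\beta=0$. In the first case it is an
\emph{$\alpha$--$\alpha'$ bimodule}. We may regard $[\beta]$ as an annular element
from $a$ to $a'$, and then
\begin{equation}\label{e:bimod}
\Tr\bigl(\alpha'\cdot[\beta](\alpha)\bigr)=\Tr(P\beta),
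\end{equation}
since the two sides evaluate isotopic diagrams on a sphere.

The \emph{global dimension} is defined by downward induction on $k$. It is
$\mu(\alpha)=1$ for $k=n-1$, and otherwise
\[
\mu(\alpha)=\sum_\beta\frac{\Tr(\beta)^2}{\mu(\beta)},
\]
summed over the $\alpha$--$\alpha$ bimodules in $\Irr(a\cup a)$. For $k=0$ these
are the bimodules of trivial degree.

\subsection{The conditions (SS), (CF), (MI) and (RP)}

\begin{itemize}
\item[(SS)] The algebras $A(a)$ are semisimple, and all global dimensions are
nonzero.
\item[(CF)] The spaces $V(X;c)$ are finite-dimensional. For each $S$ there are
finitely many classes of irreducible morphisms, counted for $k=0$ as in \cite{FL}.
\item[(MI)] For each irreducible $0$-morphism $\alpha$ and each $g\in G$, the sum
of $\Tr(\beta)^2/\mu(\beta)$ over the representative $\alpha_s$--$\alpha_{sg}$
bimodules is $\mu(\alpha)$.
\item[(RP)] There are conjugate-linear involutions
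$\theta:V(X;c)\to V(\overline X;c)$, compatible with values of diagrams, such that
$Z(\theta x)=\overline{Z(x)}$ and $Z(v\cup\theta v)\ge0$.
\end{itemize}
For $n=1$ the bimodules in (MI) are vectors in the space $V_g$ of transport $g$. We
count a basis of them with weight one, so that (MI) reads
$\dim\alpha V_g\alpha=1$. From now on (SS), (CF) and (MI) are assumed.

\begin{lem}\label{l:equiv}
\textup{(1)} Irreducible morphisms have nonzero trace. Two of them are equivalent
if and only if $\Tr(\alpha'\,t(\alpha))\neq0$ for some annular element $t$.

\textup{(2)} The representative $0$-morphisms of \cite{FL}, placed at any one
$s\in G$, form a set $\Irr(\emptyset)$. In particular every $\Irr(S)$ is finite.
\end{lem}

\begin{proof}
(1) A nondegenerate trace on a semisimple algebra is a nonzero multiple of the
matrix trace on each block. This gives the first claim and the ``only if''.
Conversely, if $\Tr(\alpha' t(\alpha))\ne0$, then $\alpha't(\alpha)\alpha'$ is a
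nonzero multiple of $\alpha'$, and multiplication by $\alpha'$ is annular. Reading
the same sphere from its other pole exchanges the roles of $\alpha$ and $\alpha'$.

(2) Apply (1) to one radial transport at a time. It shows that $\alpha,\alpha'$ are
equivalent in the sense of \cite{FL} exactly when $\alpha_s$ and $\alpha'_{s'}$ are
equivalent for some $s,s'$. So it suffices to show that $\alpha_s$ and
$\alpha_{sg}$ are always equivalent. By (MI) there is a nonzero bimodule $\beta$
between them. For $n\ge2$ apply (1) and \eqref{e:bimod}. For $n=1$, nondegeneracy
gives $\beta'\in V_{g^{-1}}$ with $\Tr(\alpha\beta\alpha\beta')\ne0$, and we apply
(1) to $t=\beta\otimes\beta'$.
\end{proof}

\section{Surgery operators}\label{s:surgery}

Let $M$ be an oriented $n$-manifold. A \emph{tube on $M$} is an oriented
$(n+1)$-dimensional product $H=Y\times D$, with $D$ a ball, glued to $\Int M$ along
$R=\partial Y\times D$ by an orientation-preserving embedding. The bundle is given
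on all of $M\cup H$. Put
\[
M[H]=(M-R)\cup(Y\times\partial D).
\]
For example, a tube in an $(n+1)$-manifold $B$ is a tube on $\partial B$, and
$(\partial B)[H]=\partial(B-H)$. We omit the fixed pattern on $\partial M$ from the
notation.

When $Y$ is a $k$-ball and $S$ is a pattern on $\partial Y$, define
$\omega_S\in\Sk(Y\times\partial D;S\times\partial D)$ by
\[
\omega_S=\sum_{\alpha\in\Irr(S)}\frac{\Tr(\alpha)}{\mu(\alpha)}\,[\alpha]\quad(k<n),
\qquad
\omega_S=\sum_\gamma\gamma\otimes\gamma^\vee\quad(k=n).
\]
Here $\gamma$ runs over a basis of $V(Y;S)$, and $\gamma^\vee$ is the dual basis
with respect to $Z$.

\subsection{Construction}

\begin{thm}\label{t:surgery}
The element $\omega_S$ is independent of all choices. Each handle $H=Y\times D$ on
$M$ determines a linear map $\Phi_H:\Sk(M)\to\Sk(M[H])$. If $\dim Y=n+1$, it
evaluates the component $\partial Y$ by $Z$. Otherwise it satisfies
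\begin{equation}\label{e:move}
\Phi_H\bigl(x\cup(S\times D)\bigr)=x\cup\omega_S .
\end{equation}
These maps are natural under orientation-preserving homeomorphisms and commute with
gluing diagrams to $\partial M$. The maps of disjoint handles commute.
\end{thm}

\begin{proof}
We use downward induction on $k=\dim Y$, the case $k=n+1$ being clear. Let $k\le n$
and trivialize the bundle over $H$. Nothing below depends on the trivialization.
Put $\Sigma=\partial Y$, let $Y'$ be a second copy of $Y$ with the same boundary,
and write $\partial D=D_-\cup D_+$ as a union of two balls.

\smallskip\emph{Step 1: a pairing.} Let $Y''$ be a ball bounded by $Y\cup Y'$. Then
$Y''\times D_-$ is a handle in $Y''\times\partial D$. Its core has dimension $k+1$,
and its complement is the ball $Y''\times D_+$. Using the trivial bundle, define
\[
Z'=Z\circ\Phi_{Y''\times D_-}:\ \Sk\bigl((Y\cup Y')\times\partial D\bigr)\to\C .
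\]
For $k=n$ this is $Z\otimes Z$. For $k<n$ any two choices of $D_-$ are isotopic. So
$Z'$ does not depend on $D_-$, and it is invariant under orientation-preserving
products of homeomorphisms of the two spheres.

\smallskip\emph{Step 2: orthogonality.} Let $k<n$. For any choice of $\Irr(S)$ we
claim that
\begin{equation}\label{e:orth}
Z'([\alpha]\cup[\alpha'])=\delta_{\alpha\alpha'}\,\mu(\alpha),
\qquad \alpha,\alpha'\in\Irr(S).
\end{equation}
Place $\alpha$ on $Y\times D_-$ and $\alpha'$ on $Y'\times D_-$, and let $a,a'$ be
their types. Since $\alpha=\alpha1\alpha$, we may write $\alpha$ as the product
$a\times Q$ over a smaller ball $Q$, surrounded by the annular element
$\hat\alpha:v\mapsto\alpha v\alpha$. Do the same for $\alpha'$, and compute $Z'$ by
applying \eqref{e:move} to $Y''\times Q$. This replaces $\alpha\cup\alpha'$ by
\[
t_{\alpha\alpha'}=\hat\alpha\cup\omega_{a\cup a'}\cup\hat\alpha',
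\]
an annular element from $a'$ to $a$. The left side of \eqref{e:orth} is therefore
\[
\Tr\bigl(t_{\alpha\alpha'}(\alpha')\bigr)=\Tr\bigl(\alpha\cdot\omega_{a\cup a'}(\alpha')\bigr).
\]
It vanishes for $\alpha\ne\alpha'$ by Lemma \ref{l:equiv}. Let $\alpha=\alpha'$. If
$k\le n-2$, it equals $\mu(\alpha)$ by \eqref{e:bimod}. If $k=n-1$, it equals
$\sum_\gamma\Tr(\alpha\gamma\alpha\gamma^\vee)=\dim\alpha A(a)\alpha=1$. This
proves \eqref{e:orth}. Since $t_{\alpha\alpha'}(\alpha')$ lies in
$\alpha A(a)\alpha=\C\alpha$, we also obtain
\begin{equation}\label{e:t}
t_{\alpha\alpha'}(\alpha')=\delta_{\alpha\alpha'}\frac{\mu(\alpha)}{\Tr(\alpha)}\,\alpha .
\end{equation}

\smallskip\emph{Step 3: nondegeneracy.} Let $c$ be any pattern on
$\Sigma\times\partial D$. Suppose that $u\in\Sk(Y\times\partial D;c)$ satisfies
$Z'(u\cup y)=0$ for all $y\in\Sk(Y'\times\partial D;c)$. We claim that $u=0$. For
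$k=n$ this is the nondegeneracy of $Z$, so let $k<n$.

By Lemma \ref{l:slice}, after an isotopy of $(Y\cup Y')\times\partial D$ preserving
both halves, $c$ is a product with some slice $S$ over a neighborhood of $D_-$. We
can then write
\begin{equation}\label{e:normal}
u=\sum_{\alpha\in\Irr(S)}\alpha\cup u_\alpha,
\end{equation}
with $\alpha$ on $Y\times D_-$ and $u_\alpha$ on $Y\times D_+$. Indeed, by the same
lemma each diagram in $u$ can be made a product $a\times Q$ over a small ball
$Q\subset\Int D_-$. This product is the unit of $A(a)$. It is a sum of minimal
idempotents, each of the form $t(\alpha)$ with $\alpha\in\Irr(S)$. An isotopy of
$\partial D$, supported where $c$ is a product, expands the ball carrying $\alpha$
onto $D_-$.

Now take $y=\alpha'\cup y_+$, with $y_+$ arbitrary on the ball $Y'\times D_+$. As
in Step 2,
\[
0=Z'(u\cup y)=Z\Bigl(\bigl(\textstyle\sum_\alpha u_\alpha\cup t_{\alpha\alpha'}\bigr)\cup y_+\Bigr).
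\]
Nondegeneracy of $Z$ gives $\sum_\alpha u_\alpha\cup t_{\alpha\alpha'}=0$. Glue
$\alpha'$ into the free end of the annulus. By \eqref{e:t} and $\mu(\alpha')\neq0$
we get $\alpha'\cup u_{\alpha'}=0$. This holds for every $\alpha'$, so $u=0$.

\smallskip\emph{Step 4: the local operator.} For each $x\in\Sk(\Sigma\times D;c)$
there is a unique $Tx\in\Sk(Y\times\partial D;c)$ such that
\begin{equation}\label{e:T}
Z'(Tx\cup y)=Z(x\cup y)\qquad\text{for all }y\in\Sk(Y'\times\partial D;c).
\end{equation}
Uniqueness is Step 3. For $x=S\times D$ the element $\omega_S$ is a solution. When
$k=n$, this is the defining property of dual bases. When $k<n$, the form
\eqref{e:normal} shows that $y$ is a sum of elements
$[\alpha v]=[\alpha v\alpha]\in\C[\alpha]$, and for $y=[\alpha]$ both sides equal
$\Tr(\alpha)$ by \eqref{e:orth}. In particular $\omega_S$ is independent of all
choices.

A diagram $z$ on $\Sigma\times I\times\partial D$ can be attached to
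$\Sigma\times D$, to $Y\times\partial D$ or to $Y'\times\partial D$. This only
enlarges one of the balls $D$, $Y$, $Y'$. Applying \eqref{e:T} to $z\cup y$ shows
that, whenever $Tx$ exists,
\begin{equation}\label{e:collar}
T(x\cup z)=Tx\cup z .
\end{equation}
By Lemma \ref{l:slice}, every diagram on $\Sigma\times D$ is isotopic to one of the
form $(S\times Q)\cup z$. This proves existence.

\smallskip\emph{Step 5: extension to $M$.} Choose a collar $\partial R\times I$ in
$M-R$, and put $R_r=R\cup(\partial R\times[0,r])$. Given a diagram on $M$, choose a
level $r$ along which it is split and apply $T$ to its part on $R_r$. By
\eqref{e:collar}, the result in $\Sk(M[H])$ does not depend on $r$.

Cover $M$ by the complements of the levels $1/3$ and $2/3$. Consider a local
relation or a homeomorphism supported in a ball inside one of these two open sets.
We may choose a level $r$ that misses the ball, so the construction respects it. By
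Lemma \ref{l:frag} it respects all isotopies. It then respects all local relations,
since an isotopy makes any interior ball small. This defines $\Phi_H$.

Diagrams split along $\partial R$ span $\Sk(M)$, and on them $\Phi_H$ simply
applies $T$ on $R$. The remaining assertions follow, because \eqref{e:T} involves
no choices.
\end{proof}

\subsection{Cancellation}

Let $F$ be a $k$-ball with $k\le n$, and let $D'$ be an $(n-k)$-ball. The ball
$F\times[0,2]\times D'$ is the union of
\[
H_1=F\times([1,2]\times D')\qquad\text{and}\qquad H_2=(F\times[0,1])\times D' .
\]
Glue it to $\Int M$ along the $n$-ball
$R=(F\times0\cup\partial F\times[0,2])\times D'$. Then $H_1$ is a handle on $M$,
and $H_2$ is a handle on $M[H_1]$. The two surgeries together replace $R$ by the
complementary $n$-ball $R'$ in $\partial(F\times[0,2]\times D')$.

\begin{prop}\label{p:cancel}
The map $\Phi_{H_2}\Phi_{H_1}$ is induced by a homeomorphism $R\to R'$ rel
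boundary.
\end{prop}

\begin{proof}
Both maps commute with gluing diagrams, so we may assume that $M$ is a ball
containing $R$ in its interior. By nondegeneracy of $Z$, we may glue on a second
ball and evaluate. So it suffices to prove $Z\Phi_{H_2}\Phi_{H_1}=Z$ when $M$ is a
sphere.

In that case $M-R$ is a ball, so we may take $M=\partial(F\times[0,3]\times D'')$,
where $D''$ is $D'$ with a collar added. Put $D=[1,2]\times D'$ and
$D_-=1\times D'$. The complement of $H_1$ in $F\times[0,3]\times D''$ is
$(F\times I)\times\partial D$, and in it $H_2=(F\times I)\times D_-$. Hence
$Z\Phi_{H_2}=Z'$ by the definition of $Z'$, and $Z'\Phi_{H_1}=Z$ by \eqref{e:T}.
\end{proof}

\section{Independence of the dissection}\label{s:indep}

Let $Y\times D$ be a tube on $M$. A tube $H=Y_1\times D_1$ in $Y$ gives the tube
$H\times D=Y_1\times(D_1\times D)$ on $M$. So a dissection $H_1,\dots,H_r$ of $Y$
gives a map
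\[
\Phi_{Y\times D}=\Phi_{H_r\times D}\cdots\Phi_{H_1\times D}:\ \Sk(M)\to\Sk(M[Y\times D]).
\]

\begin{thm}\label{t:indep}
The map $\Phi_{Y\times D}$ does not depend on the dissection of $Y$. Consequently,
for every tube $H$ in $Y$,
\begin{equation}\label{e:tube}
\Phi_{Y\times D}=\Phi_{(Y-H)\times D}\,\Phi_{H\times D}.
\end{equation}
\end{thm}

Equation \eqref{e:tube} follows from the first statement by dissecting the core of
$H$ and then $Y-H$. We prove the first statement by induction on $m=\dim Y$. For
$m=0$ it says that disjoint handles commute. For the rest of the section, let
$m\ge1$ and assume the theorem for cores of smaller dimension.

\subsection{Removing a ball}

Add an external collar to $Y$ to form $Y^+$. A collar of
$\partial Y\times\partial D$ embeds $Y^+\times\partial D$ in
$M_\emptyset=M[Y\times D]$. For each $m$-manifold $X\subset\Int Y^+$ put
\[
M_X=\bigl(M_\emptyset-(X\times\partial D)\bigr)\cup(\partial X\times D),
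\qquad \Sk_X=\Sk(M_X).
\]
Thus $M_Y=M$. We now drop the factor $D$ from the notation. A tube $H$ in $X$ gives
a map $\Phi_H:\Sk_X\to\Sk_{X-H}$ if it is a handle, or if its core has dimension
less than $m$. An isotopy $g$ of $Y^+$ rel boundary gives isomorphisms
$g_*:\Sk_X\to\Sk_{gX}$, induced by $g\times\id$, which intertwine these maps.
Moreover,
\begin{equation}\label{e:iso}
g_*=\id\ \text{ on $\Sk_X$ if $g$ preserves $X$ at all times,}
\end{equation}
since $g$ then induces an isotopy of $M_X$. This always applies to $X=\emptyset$.
It also applies to any isotopy of $X$, extended over an outer collar.

Let $H$ be a piece of $X$ that is a ball, with frontier $F$. Choose a collar
$F\times I$ in $H$ that is a tube in $X$. Removing it leaves $X-H$ and a separate
ball $H^\circ$. Define
\[
\Psi_H=\Phi_{H^\circ}\,\Phi_{F\times I}:\ \Sk_X\to\Sk_{X-H}.
\]
Two such collars differ by an isotopy of $X$ that fixes $X-H$. By \eqref{e:iso},
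$\Psi_H$ therefore depends only on the subset $H$.

\begin{lem}[Shelling]\label{l:shell}
If $F$ is an $(m-1)$-ball, then $\Psi_H=g_*$ for an isotopy $g$ that is supported
near $H$ and carries $X$ onto $X-H$.
\end{lem}

\begin{proof}
Let $N$ be a small derived neighborhood of $H$ in $Y^+$, for a triangulation with
$X$ as a subcomplex. It is a ball. Each of $\partial X$ and $\partial(X-H)$ cuts it
along a disk into two balls, and the two disks have the same boundary. By the
Alexander trick, an isotopy $g$ of $N$ rel boundary carries $X$ onto $X-H$.

The part of $M_X$ over $N$ is the complement of the ball $(\partial N-X)\times D$
in the sphere $\partial((N-X)\times D)$. So it is an $n$-ball, and the same holds
for $M_{X-H}$. Write $H=F\times[0,2]$ with $H^\circ=F\times[0,1]$. By Proposition
\ref{p:cancel}, $\Psi_H$ is induced by a homeomorphism rel boundary between these
two $n$-balls. So is $g_*$, and any two such homeomorphisms are isotopic.
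\end{proof}

\begin{lem}[Merging]\label{l:merge}
Let $X$ be a union of dual cells of a triangulation. Let $H_1,H_2\subset X$ be
balls that are unions of disjoint sets of these cells. If $\Delta=H_1\cap H_2$ is
an $(m-1)$-ball, then $H=H_1\cup H_2$ is a ball and $\Psi_{H_2}\Psi_{H_1}=\Psi_H$.
\end{lem}

\begin{proof}
Put $F_i=H_i\cap(X-H)$. Any two of $F_1,F_2,\Delta$ meet in the same
$(m-2)$-manifold $J$, possibly empty. The frontier of $H$ is $F_1\cup F_2$, that of
$H_1$ is $F_1\cup\Delta$, and that of $H_2$ in $X-H_1$ is $F_2$.

Choose a bicollar $J\times[-1,1]$ in $F_1\cup\Delta$ with
$J\times[0,1]\subset\Delta$. Let $F_1^\circ$ and $\Delta^\circ$ be what remains of
$F_1$ and $\Delta$ outside it. Choose a collar $(F_1\cup\Delta)\times I$ in $H_1$,
and a collar $F_2\times I$ in $H_2$ that meets $\Delta$ in $J\times[0,\frac12]$. By
\eqref{e:tube} in dimension $m-1$, the map $\Psi_{H_2}\Psi_{H_1}$ removes in turn
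\[
J\times([-1,1]\times I),\qquad F_1^\circ\times I,\qquad \Delta^\circ\times I,\qquad
H_1^\circ,\qquad F_2\times I,\qquad H_2^\circ .
\]
The fifth set is disjoint from the third and fourth, so we may remove it before
them.

Reparametrize the rectangle $[-1,1]\times I$ as a collar on $[-1,0]\times0$ whose
two sides are $\{-1\}\times I$ and $[0,\frac12]\times0$. The first, second and
fifth sets then form a collar of $F_1\cup F_2$ in $H$. By \eqref{e:tube} again,
removing them gives $\Phi_{(F_1\cup F_2)\times I}$.

The other three sets form the separate ball $H^\circ$. Since $\Delta^\circ$ is a
ball, Lemma \ref{l:shell} gives $\Phi_{H_1^\circ}\Phi_{\Delta^\circ\times I}=g_*$,
where $g$ fixes $X-H$ and carries $H^\circ$ onto $H_2^\circ$. Finally
$\Phi_{H_2^\circ}\,g_*=g_*\Phi_{H^\circ}=\Phi_{H^\circ}$ by \eqref{e:iso}.
\end{proof}

\subsection{Triangulations and bisections}

For a triangulation $L$ of $X$ with ordered vertices $v_1,\dots,v_r$, put
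\[
\zeta(L)=\Psi_{H_{v_r}}\cdots\Psi_{H_{v_1}}:\ \Sk_X\to\Sk_\emptyset .
\]

\begin{lem}\label{l:cone}
The map $\zeta(L)$ does not depend on the order. Suppose that a set $U$ of
consecutive vertices spans a cone whose apex is its first vertex. Then $H_U$ is a
ball, and the factors indexed by $U$ compose to $\Psi_{H_U}$.
\end{lem}

\begin{proof}
Let $v\in U$ be a vertex other than the apex, and let $U'$ be the set of its
predecessors in $U$. The subcomplex of $\lk v$ spanned by $U'$ is a cone with the
same apex. By \eqref{e:dual}, $H_v\cap H_{U'}$ is an $(m-1)$-ball. So the second
claim follows from Lemma \ref{l:merge}. Two consecutive vertices either have
disjoint dual cells or span an edge, which is a cone from either end. In both cases
they can be exchanged.
\end{proof}

A \emph{convex partition} $K$ of a polyhedron in Euclidean space is a finite
partition into relatively open convex polytopes, called cells, such that the
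boundary of each cell is a union of cells. Coning the cells from interior points,
in order of increasing dimension, gives a triangulation $K'$. Its vertices
correspond to the cells, and its simplices to the chains of cells.

\begin{prop}\label{p:bisect}
The map $\zeta_X=\zeta(K')$ is the same for all embeddings of $X$ in Euclidean
space and all convex partitions $K$. It satisfies $\zeta_{gX}\,g_*=\zeta_X$.
\end{prop}

\begin{proof}
Suppose a hyperplane divides a cell $\sigma$ into $\sigma_-,\sigma_0,\sigma_+$ and
divides no cell of $\partial\sigma$. Replacing $\sigma$ by these three cells gives
a convex partition $K_1$, a \emph{bisection} of $K$. Lemma \ref{l:retri} applies to
$K'$ and $K_1'$, with $|T|=\overline\sigma$ and $U=\{\sigma_0,\sigma_-,\sigma_+\}$.
The set $U$ spans a cone with apex $\sigma_0$, so Lemma \ref{l:cone} merges its
three factors into $\Psi_{H_U}$. An isotopy of $X$ now matches the balls in
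$\zeta(K')$ with those in $\zeta(K_1')$. The two maps are equal by \eqref{e:iso}.

We can cut all of $K$ by a hyperplane by bisecting cells in order of increasing
dimension. Given two convex partitions for the same embedding, choose finitely many
hyperplanes that define all their cells. Cutting either partition by all of them
gives the same result, namely the faces of the arrangement that lie in $X$. So
$\zeta(K')$ depends at most on the embedding. Any two embeddings are linear on the
simplices of a common triangulation, which is a convex partition for both. The last
claim follows by transporting a triangulation along $g$.
\end{proof}

\begin{prop}\label{p:restart}
If a piece $H$ of $X$ is a ball, then $\zeta_X=\zeta_{X-H}\Psi_H$.
\end{prop}

\begin{proof}
Triangulate $X$ so that $H$ is a full subcomplex isomorphic to a subdivision of a
cube in $\R^m$. Place the vertices of $H$ in that cube and the other vertices at
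new basis vectors. This embeds $X$ with $H$ convex. Let $K$ be the convex partition
consisting of the open cube and the open simplices outside it. Let $K_1$ be its
restriction to $X-H$.

The vertices of $K'$ in $H$ span a cone. The union $N$ of their dual cells is a
regular neighborhood of $H$. By Lemma \ref{l:cone},
\[
\zeta_X=\tau\,\Psi_N,
\]
where $\tau$ is the composite of the factors for the vertices outside $H$.

These vertices have the same dual cells in $K_1'$ as in $K'$. The other vertices of
$K_1'$ are the cells $\rho$ in the frontier of $H$. Put these first, in order of
increasing dimension. The later neighbors of such a $\rho$ are then exactly its
cofaces in $K_1$. They span a ball, because $\rho\subset\partial(X-H)$. By
\eqref{e:dual}, the frontier of $H_\rho$ is a ball at the moment when $H_\rho$ is
removed. Lemma \ref{l:shell} gives $\zeta_{X-H}=\tau g_*$, where $g$ carries $X-H$
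onto $X-N$. Hence $\tau=\zeta_{X-N}$ by Proposition \ref{p:bisect}.

We have proved $\zeta_X=\zeta_{X-N}\Psi_N$. The union of $H$ with an outer collar
of its frontier is also a regular neighborhood of $H$, and it is isotopic to $H$.
So an isotopy of $X$ carries $N$ onto $H$, and \eqref{e:iso} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:indep}]
It suffices to show that $\zeta_X=\zeta_{X-H}\Phi_H$ for every handle
$H=Y_1\times D_1$ in $X$, for then every dissection of $Y$ gives $\zeta_Y$. If
$D_1$ is a point, then $\Phi_H=\Psi_H$ and this is Proposition \ref{p:restart}.

Otherwise, use an outer collar of the frontier to enlarge $H$ to a handle
$\hat H=Y_1\times\hat D$. We can arrange that $D_1=D_-\times I$, for a collar
$\partial\hat D\times I$ in $\hat D$ and a splitting $\partial\hat D=D_-\cup D_+$
into balls. Dissect the frontier of $\hat H$ into $Y_1\times D_-$ followed by
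$Y_1\times D_+$. The first step removes $H$. The second removes a collar of the
frontier of the ball $\hat H-H$ in $X-H$. Thus
$\Psi_{\hat H}=\Psi_{\hat H-H}\Phi_H$. Applying Proposition \ref{p:restart} twice,
\[
\zeta_X=\zeta_{X-\hat H}\,\Psi_{\hat H-H}\,\Phi_H=\zeta_{X-H}\,\Phi_H.\qedhere
\]
\end{proof}

\section{The $G$-equivariant TQFT}\label{s:tqft}

Let $B$ be an oriented $(n+1)$-manifold with a bundle. Theorem \ref{t:indep}, with
$Y=B$ and $D$ a point, gives a functional $Z_B:\Sk(\partial B)\to\C$. It is natural
under orientation-preserving homeomorphisms and multiplicative under disjoint union.
For every tube $H$ in $B$ it satisfies
\begin{equation}\label{e:ZB}
Z_B=Z_{B-H}\,\Phi_H .
\end{equation}

\subsection{$S^{k-1}$-relations and the partition function}

\begin{defi}
A \emph{bulk vector} $\cB$ is an oriented $(n+1)$-manifold $B$ with a bundle and a
pattern, together with labels that make the boundary pattern a diagram $x$. We put
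\[
Z(\cB)=Z_B(x).
\]
\emph{Gauge transformations} are generated by isotopies rel boundary, refinements
of the stratification away from the boundary, and changes of the section on
chambers whose closures miss the boundary.
\end{defi}

\begin{defi}
Let $Y\times D$ be a handle in $B$ on which the pattern is a product $a\times D$,
where $D=[-1,1]^{n+1-k}$ and $k\le n$. Put $S=\partial a$. The
\emph{$S^{k-1}$-relation} replaces $\cB$ by a combination of bulk vectors on
$B-(Y\times\epsilon D)$, for small $\epsilon$. Their coefficients and boundary
diagrams are obtained by substituting $\omega_S$ for $S\times\epsilon D$. Each term
may have any $G$-labeled bulk stratification that extends its boundary and agrees
with the old one outside $Y\times\frac14D$. For $k=1$ the sum is over morphisms
with the transport of $a$. For $k=0$ the radial transport must be trivial. The
relation for $k=n+1$ evaluates a ball component by the sphere functional.
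\end{defi}

These are the relations of \cite[\S6.1]{FL}, by Lemma \ref{l:equiv}(2). For $k=n=1$
we use dual bases, as for every other $n$. Each term has an admissible bulk
stratification, by Lemma \ref{l:extend}.

\begin{thm}\label{t:Z}
Part \textup{(1)} of the Main Theorem holds.
\end{thm}

\begin{proof}
A gauge transformation changes neither the bundle nor the boundary diagram, so it
does not change $Z(\cB)$.

Consider one term of an $S^{k-1}$-relation with $k\le n$. The bundle presented by
its wall labels agrees with the old bundle outside the shell
$Y\times(D-\epsilon D)$ and on the outer face of the shell. The shell deformation
retracts onto that face, so this identification extends uniquely over it. Under the
extension, the sections on the side $\partial Y\times(D-\epsilon D)$ are the old
ones. For $k\ge1$ they determine the sections on $Y\times\partial(\epsilon D)$. For
$k=0$ the trivial radial transport does so. Hence the weighted sum of the new
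boundary diagrams is $\Phi_{Y\times\epsilon D}(x)$, and the relation is
\eqref{e:ZB}. For $k=n+1$ it is \eqref{e:ZB} directly.

It follows that every sequence of relations that reduces $\cB$ to a scalar yields
$Z(\cB)$. The algorithm of \cite[\S6.2]{FL} is such a sequence, for any full
transverse triangulation and any choice of order, neighborhoods and fillings.

Finally, such a sequence exists for every triangulation $K$. Take the first handle
in the dissection of $K$. By Lemma \ref{l:slice}, a relation applies along a
generic parallel copy of its core. The resulting manifold differs from the
complement of the handle by a collar, so it inherits the rest of the dissection.
Continue in each term. This defines the state sum of $K$, and it also proves
uniqueness.
\end{proof}

\begin{rmk}
Feng and Liu also show that, for a full transverse triangulation, the cores need not
be moved to generic parallel copies. We neither use nor reprove this auxiliary fact.
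Theorem \ref{t:Z} covers the sum computed in either way.
\end{rmk}

\subsection{The functor on spacetime cobordisms}

An object of the \emph{spacetime cobordism category} is an oriented $n$-manifold
$F$ with a bundle and a pattern; we denote it by $\cF$. A cobordism is an oriented
$(n+1)$-manifold with a bundle and a pattern, whose boundary is divided into two
submanifolds. The \emph{time boundary} is identified with
$\overline{\cF_-}\sqcup\cF_+$ and has a product collar. The \emph{space boundary}
carries labels that make it a diagram. Morphisms are taken up to homeomorphism and
gauge transformation.

Following \cite{BHMV}, let $\cH(\cF)$ be the span of the cobordisms
$\cB:\emptyset\to\cF$, modulo the radical of the pairing $Z(\cB\cup\cB')$ with
cobordisms $\cB':\cF\to\emptyset$. Gluing preserves the radical, so $\cH$ is a
functor. Since $Z$ is multiplicative, $\cH(\emptyset)=\C$.

\begin{thm}\label{t:tqft}
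The spaces $\cH(\cF)$ are finite-dimensional, and $\cH$ is symmetric monoidal.
\end{thm}

\begin{proof}
Let $c$ be the boundary pattern of $\cF$. For a diagram $u$ on $F$ with boundary
$c$, Lemma \ref{l:extend} gives a cobordism $\mathcal C(u):\emptyset\to\cF$ on
$F\times I$ with space boundary $u\cup(c\times I)$. Call it a \emph{cylinder}. If
$\cB'$ has space boundary $x'$, then $Z(\mathcal C(u)\cup\cB')=Z_{B'}(u\cup x')$.

Regard $F\times[-1,1]$ as a tube on $\partial F\times[-2,2]$, and write
\[
\Phi_{F\times[-1,1]}(c\times[-2,2])=\sum_{i=1}^r f_i\otimes e_i .
\]
Here the $f_i$ are skein elements on one copy of $F$, and the $e_i$ are diagrams on
the other. They depend only on $\cF$. Let $\cB:\emptyset\to\cF$ have space boundary
$x$. The collars of the time boundaries embed this tube in $\cB\cup\cB'$, and
\eqref{e:ZB} gives
\[
Z(\cB\cup\cB')=\sum_i Z_B(x\cup f_i)\,Z_{B'}(e_i\cup x').
\]
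Thus $\cB=\sum_iZ_B(x\cup f_i)\,\mathcal C(e_i)$ in $\cH(\cF)$, so finitely many
cylinders span this space. The same holds on the other side of the pairing.

A cylinder for $\cF_1\sqcup\cF_2$ is a disjoint union of cylinders, and on disjoint
unions the pairing is the product of the two pairings. A tensor product of
nondegenerate pairings is nondegenerate. So disjoint union induces an isomorphism
$\cH(\cF_1)\otimes\cH(\cF_2)\to\cH(\cF_1\sqcup\cF_2)$. It is natural, associative
and symmetric because disjoint union is.
\end{proof}

\subsection{Unitarity}

\begin{thm}\label{t:unitary}
Under \textup{(RP)}, the form $Z(\cB_1\cup\theta\cB_2)$ makes each $\cH(\cF)$ a
Hilbert space, and $\cH$ is a dagger functor.
\end{thm}

\begin{proof}
Here $\theta$ reverses the orientation and reflects all labels. By \eqref{e:T} and
downward induction on $k$, it commutes with the maps $\Phi_H$. Hence
$Z_{\overline B}(\theta x)=\overline{Z_B(x)}$, and the form is Hermitian.

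The form $Z(v\cup\theta v)$ is semidefinite and nondegenerate, hence definite. So
each $A(a)$ is a finite-dimensional $C^*$-algebra with a faithful positive trace,
and we may choose projections as representatives. This changes neither $\omega_S$
nor, by \eqref{e:orth}, the function $\mu$. Then $\Tr(\alpha)>0$, and
$\mu(\alpha)>0$ by downward induction. Since $\alpha=\alpha^*\alpha$, the element
$[\alpha]$ is the union of $\alpha$ over one hemisphere and its mirror image over
the other. For $k=n$ choose an orthonormal basis, so that
$\gamma^\vee=\theta\gamma$. In all cases
\begin{equation}\label{e:pos}
\omega_S=\sum_i\lambda_i\,(y_i\cup\theta y_i)\qquad\text{with }\lambda_i>0 .
\end{equation}

We claim that $Z_{B\cup_F\overline B}(x\cup\theta x)\ge0$ for every $B$, every
$n$-manifold $F\subset\partial B$ and every $x\in\Sk(\partial B-F;c)$. We use
induction on the length of a dissection of $F$. If $F$ is empty, the value is
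$|Z_B(x)|^2$. Otherwise let $Y\times Q$ be the first handle of $F$. By Lemma
\ref{l:slice}, after an isotopy of $(B,F)$ and after shrinking $Q$, the pattern $c$
is a product near $\partial Y\times Q$. Insert $F\times[-2,2]$, with side
$c\times[-2,2]$, between $B$ and $\overline B$. Now remove the handle
$Y\times(Q\times[-1,1])$. By \eqref{e:ZB} and \eqref{e:pos}, the value is a
positive combination of values of the same kind, with $F$ replaced by
$F-(Y\times Q)$. This proves the claim.

Every vector of $\cH(\cF)$ is a combination of cylinders, and all cylinders have
the same underlying manifold and bundle. The claim for $B=F\times I$ shows that the
form is semidefinite. It is nondegenerate by construction, hence definite. Finally,
a cobordism and its reflection are adjoint, since the two inner products to be
compared evaluate the same bulk vector.
\end{proof}

\appendix
\section{PL topology}

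\subsection{Lemma \ref{l:retri}: retriangulation}

Consider first the dual cells of the ball $T_1$ alone. For a simplex $s$ of
$\partial T$ put $H^s=\bigcap_{v\in s}H_v$. The sets
\[
H^s\cap|\partial T|,\qquad H^s\cap H_U,\qquad H^s,\qquad H_U
\]
are balls. Indeed, the first and third are the cones on the links of $s$ in
$\partial T$ and in $T_1$. By fullness, the second and fourth are the complements
of regular neighborhoods of the boundary in the balls $\lk(s,T_1)$ and $T_1$. These
balls have disjoint interiors and cover $|T|$. The boundary of each is the union of
the smaller ones that it contains, and these incidences depend only on
$\partial T$.

The same description holds for $T$, with $\{u\}$ in place of $U$. Extending the
identity of $|\partial T|$ ball by ball, we get a homeomorphism $h:|T|\to|T_1|$
that matches $H_u$ with $H_U$ and each other $H_v$ with $H_v$. Its cone
$C(T)\to C(T_1)$ preserves the maximum of the coordinates. Multiplying by the
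identity of $C(\Lambda)$ and restricting to $\{\max t=1\}$ gives a homeomorphism
$|T*\Lambda|\to|T_1*\Lambda|$. It matches the dual cells as required, and it is the
identity on the link $\partial T*\Lambda$. Extend it by the identity to $X$.

The result is supported in the star of $u$, which is a ball. So it is isotopic to
the identity by the Alexander trick. If $u\in\partial X$, the trick is applied
first to the star of $u$ in $\partial X$. \qed

\subsection{Lemma \ref{l:slice}: generic slices}

We use the local triviality of simplicial maps \cite[Theorem 1.3.1]{Wi}. It states
the following. Let $f$ be a simplicial map of finite complexes, and let $p$ be
interior to a top-dimensional simplex of the target. Then over a small ball $Q$
around $p$ there is a PL homeomorphism $f^{-1}(p)\times Q\to f^{-1}(Q)$ that
commutes with the projections to $Q$. For every subcomplex $J$, it carries
$(J\cap f^{-1}(p))\times Q$ onto $J\cap f^{-1}(Q)$.

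Apply this to the projection $Y\times D\to D$, with the terms of the filtration as
subcomplexes. We obtain a homeomorphism $(z,y)\mapsto(h_y(z),y)$ that carries
$x_p\times Q$ to $x$. We may normalize it so that $h_p=\id$.

Next we check that $x_p$ is a stratification. Put $q=\dim D$. Near a point $(z,p)$
there is a filtered homeomorphism from $x_p\times\R^q$ to
$\R^j\times\mathrm{cone}(L)$. It takes the fibre $z\times\R^q$ into the stratum
$\R^j$. Triangulate so that this map is linear on simplices and the fibre is a
subcomplex. Near an interior point of a $q$-simplex of the fibre, the map
intertwines translations along that simplex with translations along its image.
Dividing by these translations gives the chart $\R^{j-q}\times\mathrm{cone}(L)$ for
$x_p$ at $z$. At a boundary point the fibre lies in the boundary, and the same
argument gives a half-space chart. Sections and coorientations restrict to the
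slice.

Finally, choose a PL homotopy $\rho_t:Q\to Q$ that starts at the constant map $p$,
sends $\partial Q$ to $p$ at all times, and ends at a map equal to the identity
near $p$. The required isotopy is $(z,y)\mapsto(h_{\rho_t(y)}^{-1}(z),y)$. If $x$
is a product on $\partial Y\times Q$, then every $h_y$ preserves $\partial x_p$,
which gives the last assertion. \qed

\subsection{Lemma \ref{l:extend}: extension of patterns}

We use induction on $\dim X$, and then on the length of a dissection. In dimension
zero, choose any section. Otherwise let $H$ be the first handle and $F$ its
frontier. By Lemma \ref{l:slice}, after moving $H$ by an isotopy, the given pattern
is split along $\partial F$. Extend it over $F$ by the induction on dimension, over
the ball $H$ by coning, and over $X-H$ by the induction on length. The two
extensions have stratified collars, so they glue to a pattern on $X$. \qed

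\subsection{Lemma \ref{l:frag}: fragmentation}

We recall the classical argument in order to keep track of the lifts. Let $g_t$ be
the isotopy, and fix a PL path metric on $X$. The tracks $t\mapsto g_t^{-1}(y)$
have speed bounded by some constant $\kappa$. Let $\tau:X\to I$ be PL with
Lipschitz constant less than $1/\kappa$. For each $y$, the equation
$t=\tau(g_t^{-1}(y))$ has exactly one solution. So $f_\tau(z)=g_{\tau(z)}(z)$ is a
homeomorphism rel boundary, and it lifts to the bundle by transport along the
tracks.

Choose a triangulation whose vertex stars refine the cover. Pass from $\tau=0$ to
$\tau=1$ through functions linear on simplices, raising the vertex values in turn
by a fixed small amount. Consecutive maps $f_\tau$ and $f_{\tau'}$, together with
their lifts, agree outside one open star. The maps $f_\tau^{-1}f_{\tau'}$ are the
required factors. \qed

\end{document}
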